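\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\title[Serrin domains for the Lane--Emden equation]{Infinitely many non-circular Serrin domains\\ for the planar Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Serrin's symmetry theorem fails for sign-changing solutions of the planar Lane--Emden equation, for every sufficiently large exponent. For each $p\ge p_0$ there are infinitely many bounded simply connected domains, no two of them similar, in which
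\[
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0,\quad \partial_\nu u=\mathrm{const}\neq0\ \text{ on }\partial\Omega
\]
has a solution. Given $m\ge2$, for $p$ large there are strictly convex examples in which $u$ has exactly $m$ nodal domains. The construction is variational. It turns the angular instability of the radial nodal solutions in the disk into a symmetry breaking of the domain.
\end{abstract}

\maketitle

\section{Motivations and main results}

This paper concerns the overdetermined Lane--Emden problem
\begin{equation}\label{S}
\begin{cases}
-\Delta u=|u|^{p-1}u&\text{in }\Omega,\\
u=0,\quad \partial_\nu u=-c&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $p>1$, $\Omega\subset\R^2$ is a bounded domain of class $C^2$ with outer normal $\nu$, and $c>0$ is an unspecified constant. We call $\Omega$ a \emph{Serrin domain} if \eqref{S} has a solution $u\in C^2(\overline\Omega)$. The unit disk $B$ is one: for each $m\ge1$ it carries a radial solution $U_{m,p}$ with $m$ nodal zones. The question is whether any shape other than a disk can occur.

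For positive solutions the answer is no, by Serrin's theorem \cite{Se}. Positive solutions are in fact more rigid than this. Among convex planar domains with smooth, positively curved boundary, their boundary flux determines the domain up to translations. This is the key step in the recent proofs of Dancer's uniqueness conjecture in the plane \cite{BCDT,CLPZZ}.

The moving plane method does not apply to sign-changing solutions. Ruiz \cite{Ru} showed that Serrin's conclusion can then be false in bounded domains. His examples bifurcate from a ball, for a nonlinearity designed for the purpose and depending on a scale parameter. Bifurcation has also produced examples for other overdetermined boundary data, see \cite{EFRS,Wh}. Problem \eqref{S} has no such parameter once $p$ is fixed: it is invariant under dilations, and the radial solutions in $B$ form a discrete set. We are not aware of any earlier non-circular Serrin domain for \eqref{S}.

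Our main result gives infinitely many of them, for every large exponent.

\begin{theorem}\label{main}
There exists $p_0>1$ with the following property. For every $p\ge p_0$ and every integer $k\ge4$, $k\ne6$, there is a simply connected Serrin domain of class $C^3$ which is invariant under the rotation of angle $2\pi/k$ and is not a disk.

In particular, for every $p\ge p_0$ there are infinitely many Serrin domains, no two of which are similar.
\end{theorem}

The threshold $p_0$ does not depend on $k$. If $k$ is fixed first, we obtain convexity and the exact number of nodal domains as well.

\begin{theorem}\label{convex}
Let $m\ge2$ and let $k$ be an integer such that
\begin{equation}\label{window}
3m-2\le k\le 4m-3 .
\end{equation}
For $p\ge\bar p(m)$ there is a Serrin domain $\Omega_p$ of class $C^3$ which is invariant under the rotation of angle $2\pi/k$, is not a disk, and has a boundary of positive curvature. The corresponding solution has exactly $m$ nodal domains, and $\Omega_p\to B$ in $C^3$ as $p\to\infty$.
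\end{theorem}

Our starting point is the Morse index computation of Amadori, De Marchis and Ianni \cite{ADI}, which rests on the asymptotic analysis of Ianni and Salda\~na \cite{IS}. It shows that for $p$ large $U_{m,p}$ is unstable with respect to the angular mode $k$ precisely when $k\le4m-3$. This is the upper bound in \eqref{window}. The lower bound comes from an energy count: adding an $m$-th nodal ring costs less than $3m-2$ times the ground state energy, whereas a ring broken into $k$ pieces costs at least $k$ times that energy.

We minimize the energy over all $k$-symmetric configurations of $m$ functions with disjoint supports, and at the same time over a compact family of conformal deformations of the disk, with the area normalized. The energy count forces the $m$ supports to be nested rings, which glue to a solution. It also shows that the optimal deformation does not saturate the constraints, and this yields the Neumann condition. Finally, instability prevents the minimizer from being radial, and then by unique continuation the domain cannot be a disk.

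For $m=2$ and on a fixed domain, the comparison between energy and order of symmetry goes back to \cite{DIP}. Gladiali and Ianni \cite{GI} combined it with a Morse index comparison to find nonradial solutions in the disk for $k=4,5$, see also \cite{BIP}. Minimization over partitions originates in Nehari's method, see \cite{BW,CTV}, and conformal parametrization is a classical device for planar free boundaries. The new ingredients here are the minimization in the domain, the treatment of any number of rings, and estimates that are uniform in $k$ and $m$. The last point is what gives infinitely many domains for a single $p$.

We do not settle the question for all $p>1$: the method needs $p$ large, and our $p_0$ is not explicit.

Section \ref{s2} contains two asymptotic tools. Section \ref{s3} sets up the variational problem and states three propositions, which are proved in Sections \ref{s4} and \ref{s5}. The theorems are deduced in Section \ref{s6}. Section \ref{s7} gives further consequences, including nonradial solutions of the H\'enon problem with any number $m\geq 2$ of nodal domains, a question raised in \cite{ADI}.

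\section{Asymptotic results for large exponents}\label{s2}

\subsection{The outer nodal zone of a radial solution}
The following result is due to \cite{IS}. It is recalled in \cite[Lemma 2.1 and Section 4]{ADI}.

\begin{lemma}[\cite{IS}]\label{profile}
Let $m\ge2$, and let $r_p$ be the largest zero of $U_{m,p}$ in $(0,1)$. There are constants $\theta=\theta_{m-1}\in(8m-6,8m-4)$ and $\gamma>0$, and scales $\delta_p\to0$, such that $r_p/\delta_p\to0$ and
\[
p\,\delta_p^2\,|U_{m,p}(\delta_pr)|^{p-1}\longrightarrow\frac{2\theta^2\gamma\, r^{\theta-2}}{(\gamma+r^\theta)^2}
\qquad\text{in }C^0_{\rm loc}(0,\infty),\ \text{ as }p\to\infty .
\]
\end{lemma}

\subsection{A Sobolev inequality on the cylinder}
Ren and Wei \cite[Lemma 2.1]{RW} proved that there are constants $\kappa_q$, with $\kappa_q\to1$ as $q\to\infty$, such that
\begin{equation}\label{RW}
\|f\|_{L^q(B)}\le\kappa_q\sqrt{\frac q{8\pi e}}\;\|\nabla f\|_{L^2(B)}\qquad\text{for }f\in H^1_0(B),\ q\ge2 .
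\end{equation}
We need a version of this on the flat cylinder $\R\times\Sp$, where $\Sp=\R/2\pi\mathbb Z$.

\begin{lemma}\label{sob}
For $f\in H^1(\R\times\Sp)$ and $q\ge2$,
\[
\|f\|_q\le\kappa_q\sqrt{\frac q{8\pi e}}\;\|\nabla f\|_2+\|f\|_2 .
\]
\end{lemma}

\begin{proof}
A bounded smooth open subset of the cylinder with area $a\le1$ has perimeter at least $\sqrt{4\pi a}$. Indeed, a non-contractible boundary curve has length at least $2\pi>\sqrt{4\pi}$. If there is no such curve, each component of the set lifts isometrically to the plane.

By density we may take $f\in C^\infty_c$, $f\ne0$. Put $\tau=\|f\|_2$, so that $\{|f|>\tau\}$ has area at most $1$. By the coarea formula and the isoperimetric inequality above, the planar Schwarz symmetrization of $(|f|-\tau)^+$ belongs to $H^1_0(B)$ and has Dirichlet integral at most $\|\nabla f\|_2^2$. We apply \eqref{RW} to it. The remaining part satisfies $\|\min\{|f|,\tau\}\|_q\le\tau^{1-2/q}\|f\|_2^{2/q}=\tau$.
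\end{proof}

\section{Strategy for the construction}\label{s3}

\subsection{The setting}
Let $k\ge1$ be a real parameter, and put
\[
\e=\frac2k,\qquad T=p^{1/4}.
\]
Unless otherwise stated, the constants $C$, the quantities $o(1)$ as $p\to\infty$, and the words ``$p$ large'' are \emph{uniform with respect to all other parameters}.

We identify $\mathcal C=(0,\infty)\times\Sp$ with $B\setminus\{0\}$ through $w=e^{-t+i\vartheta}$. Integrals on $\mathcal C$ are taken with respect to $dt\,d\vartheta$. Let $H$ be the space of functions on $\mathcal C$ which belong to $H^1_0(B)$ in the variable $w$. When $k$ is an integer, the substitution $w=z^k$ identifies $H$ with the $k$-symmetric functions of $H^1_0(B)$. For $v\in H$ the traces $v(t,\cdot)\in L^2(\Sp)$ depend continuously on $t$.

Deformations of the disk will be described by the set
\[
\mathcal G=\Big\{g(w)=1+\sum_{j\ge1}a_jw^j\ :\ a_j\in\mathbb C,\ |a_j|\le\frac1{4j^4}\Big\}\subset C^2(\overline B),
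\]
which is compact for uniform convergence. Writing $a_0=1$, we set
\[
N(g)=\sum_{j\ge0}\frac{|a_j|^2}{jk+1},\qquad K_g=\frac{e^{-\e t}|g|^2}{N(g)} .
\]
For integer $k$, the number $\pi N(g)$ is the area of the image of $B$ under a conformal map with derivative $g(z^k)$. Since $|g-1|\le0.28\,e^{-t}$ and $1\le N(g)\le1.07$, we have
\begin{equation}\label{K}
\tfrac14e^{-\e t}\le K_g\le(1+e^{-t})\,e^{-\e t}\le2 .
\end{equation}
For $v\in H\setminus\{0\}$ define
\[
D(v)=\int_{\mathcal C}|\nabla v|^2,\qquad A_g(v)=\int_{\mathcal C}K_g|v|^{p+1},\qquad
\E_g(v)=\frac{p-1}{8\pi e}\,\frac{D(v)^{\frac{p+1}{p-1}}}{A_g(v)^{\frac2{p-1}}} .
\]
The energy $\E_g$ is homogeneous of degree zero. We say that $v$ is \emph{normalized} if $D(v)=A_g(v)$. In this case
\begin{equation}\label{norm}
D(v)=A_g(v)=\frac{8\pi e}{p-1}\,\E_g(v).
\end{equation}

\subsection{Minimal partitions}
An \emph{$m$-partition} is an $m$-tuple of nonzero functions $v_i\in H$ with $v_i\ge0$ and $v_iv_j=0$ for $i\ne j$. It is \emph{minimal for $g$} if it minimizes $\sum_i\E_g(v_i)$ among all $m$-partitions. We always normalize the components of a minimal partition.

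Let $L_m$ be the minimal value for $g=1$. Let $L_m^*\le L_m$ be the minimum over all $g\in\mathcal G$ and all $m$-partitions, and put $L_0=L_0^*=0$. A function $g$ together with a partition attaining $L_m^*$ is called an \emph{optimal pair}.

All these minima are attained. Indeed $e^{-\e t}dt\,d\vartheta=|w|^{\e-2}dw$, and $|w|^{\e-2}\in L^r(B)$ for some $r>1$. Hence $A_g(v)$ is continuous under uniform convergence of $g$ and weak convergence of $v$. It suffices to take a minimizing sequence with $A_g(v_i)=1$.

\subsection{The three steps}
The first step shows that components of small energy are nested and glue to a solution.

\begin{proposition}\label{P1}
Let $p$ be large. Let $(v_1,\dots,v_m)$ be minimal for some $g\in\mathcal G$, and assume that
\begin{equation}\label{small}
\E_g(v_i)\le0.99\qquad\text{for }i=1,\dots,m .
\end{equation}
After relabelling the components, the following holds.
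\begin{enumerate}
\item[(i)] $v_i=0$ for $t\le(i-1)T$.
\item[(ii)] If $m\ge2$, then $v=\sum_i(-1)^{i-1}v_i$ is bounded, belongs to $C^2([0,\infty)\times\Sp)$ and solves
\begin{equation}\label{eq}
-v_{tt}-v_{\vartheta\vartheta}=K_g|v|^{p-1}v .
\end{equation}
It has exactly $m$ nodal domains, namely the sets $\{v_i>0\}$. Each of them contains a circle $\{t\}\times\Sp$, and $v>0$ for $0<t<T$.
\end{enumerate}
\end{proposition}

We call $(k,m,p)$ \emph{admissible} if $m\ge2$ and
\begin{equation}\label{adm}
L_j-L_{j-1}\le0.985\quad\text{for }j=1,\dots,m,\qquad\qquad L_m\ge\frac k{\sqrt p}.
\end{equation}
Removing one component of an $m$-partition leaves an $(m-1)$-partition. So for admissible parameters every $m$-partition which is minimal for $g=1$ satisfies $\E_1(v_i)\le L_m-L_{m-1}$, hence \eqref{small}.

The second step shows that the constraints defining $\mathcal G$ are inactive.

\begin{proposition}\label{P2}
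Let $p$ be large and $(k,m,p)$ admissible. Then every optimal pair satisfies \eqref{small} and
\begin{equation}\label{coef}
\sup_{j\ge1}j^4|a_j|\le Cp^2e^{-T}.
\end{equation}
Moreover, if $v$ is the solution given by Proposition \ref{P1}, there is $\lambda>0$ such that
\begin{equation}\label{mom}
\int_{\mathcal C}e^{-\e t}\big(|v|^{p+1}-\lambda\big)\,g\,\overline{w}^{\,j}=0\qquad\text{for all }j\ge0 .
\end{equation}
\end{proposition}

The third step provides admissible parameters for which symmetry is broken. A partition is called \emph{radial} if its components depend only on $t$.

\begin{proposition}\label{P3}
In each of the following two cases $(k,m,p)$ is admissible, and no $m$-partition which is minimal for $g=1$ is radial.
\begin{enumerate}
\item[(A)] $m\ge2$ and $k\in[3m-2,\theta_{m-1}/2)$ are fixed, and $p\ge\bar p(k,m)$.
\item[(B)] $k\ge k_1$ and $p\ge p_1$, where $k_1,p_1$ are absolute constants, and $m$ is the first index for which $L_m\ge k/8$.
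\end{enumerate}
\end{proposition}

\section{Structure of the minimizers}\label{s4}

\subsection{Preliminary results}

\begin{lemma}\label{indec}
A component of a minimal partition cannot be written as $v'+v''$ with $v',v''\in H\setminus\{0\}$, $v',v''\ge0$ and $v'v''=0$.
\end{lemma}

\begin{proof}
Suppose $v_i=v'+v''$. Both $D$ and $A_g$ are additive on this splitting and $v_i$ is normalized, so we may assume $D(v')\le A_g(v')$. Then
\[
\E_g(v')\le\frac{p-1}{8\pi e}D(v')<\frac{p-1}{8\pi e}D(v_i)=\E_g(v_i).
\]
Replacing $v_i$ by $v'$ contradicts minimality.
\end{proof}

For a nonnegative $v\in H$ put
\[
G(v)=\{t>0:\ \operatorname*{ess\,inf}_{\Sp}v(t,\cdot)>0\}.
\]

\begin{lemma}\label{circles}
Let $p$ be large, $v\ge0$ and $\E_g(v)\le0.99$. Then $G(v)$ is not contained in any closed interval of length $T$.
\end{lemma}

\begin{proof}
Normalize $v$, write $D=D(v)$, and suppose $G(v)\subset J=[s,s+T]$ with $s\ge0$. For almost every $t\notin J$ the function $v(t,\cdot)$ belongs to $H^1(\Sp)$ and has a zero, so that $\int_{\Sp}v^2\le4\int_{\Sp}v_\vartheta^2$. For $t\in(s,s+T]$ we have $t+T\notin J$ and
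\[
\|v(t,\cdot)\|_2^2\le2\|v(t+T,\cdot)\|_2^2+2TD .
\]
Hence $\|v\|_2^2\le(12+2T^2)D=o(p)D$. Extend $v$ by zero. Lemma \ref{sob} and \eqref{norm} give $\|v\|_{p+1}^2\le(1+o(1))\E_g(v)$. By \eqref{K} and \eqref{norm},
\[
\frac{8\pi e}{p-1}\E_g(v)=A_g(v)\le2\big((1+o(1))\E_g(v)\big)^{\frac{p+1}2}.
\]
It follows that $8\pi e/(p-1)\le3\,(0.995)^{(p-1)/2}$, which is false for $p$ large.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
\emph{Step 1: the components are nested.}
Let $s_i^-=\inf G(v_i)$ and $s_i^+=\sup G(v_i)$. By Lemma \ref{circles}, $s_i^+-s_i^->T$.

Let $j\ne i$ and $t\in G(v_i)$. The product of the traces of $v_i$ and $v_j$ vanishes on every circle, so $v_j(t,\cdot)=0$. The restrictions of $v_j$ to the two sides of this circle therefore belong to $H$. By Lemma \ref{indec}, $v_j$ lives on one side only.

Now take $t<t'$ in $G(v_i)$. If $v_j$ lived between $t$ and $t'$, a circle of $G(v_j)$ would split $v_i$ into two nonzero parts, contradicting Lemma \ref{indec}. So $v_j$ vanishes for $s_i^-<t<s_i^+$, and lives on one side of this interval. We can thus label the components so that $s_i^+\le s_{i+1}^-$. With $s_0^+=0$ and $s_{m+1}^-=\infty$ we then have
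\begin{equation}\label{supp}
v_i=0\quad\text{unless}\quad s_{i-1}^+<t<s_{i+1}^- .
\end{equation}
Since $s_i^+\ge iT$, this proves (i).

\smallskip
\emph{Step 2: the equation.}
We adapt the deformation argument used for least energy nodal solutions, see \cite{BWW}. Let
\[
I=\tfrac12D-\tfrac1{p+1}A_g\in C^1(H).
\]
For a normalized $f$ we have $I(f)=\frac{4\pi e}{p+1}\E_g(f)$, and $I(\sigma f)<I(f)$ for $\sigma\ge0$, $\sigma\ne1$.

For $i=1,\dots,m-1$ let $O_i=\{s_i^-<t<s_{i+1}^+\}$. We enlarge $O_1$ down to $t=0$, and $O_{m-1}$ up to and including the point $w=0$. These open sets cover $B$. By \eqref{supp}, only $v_i$ and $v_{i+1}$ are nonzero in $O_i$. So it suffices to show that $I'(v_i-v_{i+1})\varphi=0$ for $\varphi\in C_c^\infty(O_i)$.

Suppose instead that $I'(v_i-v_{i+1})\varphi<0$ for some such $\varphi$. Choose $\rho\in(0,1)$ so small that, for $(\sigma,\sigma')$ in the square $Q=[1-\rho,1+\rho]^2$ and $0\le\tau\le\rho$, the function
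\[
f=\sigma v_i-\sigma'v_{i+1}+\tau\varphi
\]
satisfies $f^\pm\ne0$ and $I'(f)\varphi<0$. Let $f_{\sigma,\sigma'}$ be this function for $\tau=\rho-\max\{|\sigma-1|,|\sigma'-1|\}$. Then
\[
I(f_{\sigma,\sigma'})\le I(\sigma v_i)+I(\sigma'v_{i+1})\le I(v_i)+I(v_{i+1})\qquad\text{on }Q .
\]
The first inequality is strict at $(1,1)$, and the second is strict elsewhere.

The two functions $(D-A_g)(f_{\sigma,\sigma'}^\pm)$ are continuous on $Q$. On $\partial Q$ they equal $(\sigma^2-\sigma^{p+1})D(v_i)$ and $(\sigma'^2-\sigma'^{\,p+1})D(v_{i+1})$. By Miranda's theorem they have a common zero. At that point $f_{\sigma,\sigma'}^\pm$ are normalized, so
\[
\E_g(f_{\sigma,\sigma'}^+)+\E_g(f_{\sigma,\sigma'}^-)<\E_g(v_i)+\E_g(v_{i+1}).
\]
These two functions form a partition together with the other components, which contradicts minimality.

So $v$ is a weak solution in $B$, with right-hand side in $L^r(B)$ for some $r>1$. By elliptic regularity it is continuous on $\overline B$ and of class $C^2$ on $\overline B\setminus\{0\}$.

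\smallskip
\emph{Step 3: the nodal domains.}
By the strong maximum principle, $(-1)^{i-1}v>0$ for $s_i^-<t<s_i^+$, and $v>0$ for $0<t<s_1^+$. Together with \eqref{supp}, this shows that $\{v_i>0\}$ is a union of nodal domains of $v$. The restriction of $v$ to a nodal domain belongs to $H$. Lemma \ref{indec} then shows that $\{v_i>0\}$ is a single nodal domain. \qed

\subsection{Proof of Proposition \ref{P2}}
\emph{Step 1: the bound \eqref{small}.}
We show by induction on $j\le m$ that every optimal pair with $j$ components satisfies \eqref{small}, and that
\begin{equation}\label{LL}
L_j\le L_j^*+\frac4{p-1}.
\end{equation}
There is nothing to prove for $j=0$. Take an optimal pair with $j\ge1$ components. Removing one component, and using \eqref{adm} and the inductive hypothesis, we get
\[
\E_g(v_i)\le L_j^*-L_{j-1}^*\le L_j-L_{j-1}+\frac4{p-1}\le0.99 .
\]
By Proposition \ref{P1}(i) and \eqref{K}, $A_g(v_i)\le(1+e^{-(i-1)T})A_1(v_i)$. Therefore
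\[
\E_1(v_i)\le\big(1+e^{-(i-1)T}\big)^{\frac2{p-1}}\E_g(v_i)\le\E_g(v_i)+\frac{2\,e^{-(i-1)T}}{p-1}.
\]
Summing over $i$ gives \eqref{LL}.

\smallskip
\emph{Step 2: $v$ is small near the boundary.}
Fix an optimal pair with $m$ components. We claim that
\begin{equation}\label{bd}
0\le v\le\tfrac12\min\{t,1\}\qquad\text{for }0\le t\le T-1 .
\end{equation}
For $t\le T$ we have $v=v_1$. Put $D_1=D(v_1)$, so that $D_1\le0.99\cdot8\pi e/(p-1)$. Write $v_1=\bar v(t)+v^\perp$, where $\bar v$ is the mean in $\vartheta$. Then
\[
|\bar v(t)|\le\sqrt{TD_1/2\pi}=o(1)\ \text{ for }t\le T,\qquad\|v^\perp\|_2\le\|\nabla v^\perp\|_2\le\sqrt{D_1}=o(1).
\]
Let $r=1.005$. Lemma \ref{sob} gives $\|v^\perp\|_{rp}\le\sqrt{0.99\,r}+o(1)$, and $\sqrt{0.99\,r}<0.9975$.

Extend $v$ oddly across $t=0$. On each strip $S=(s-1,s+1)\times\Sp$ with $|s|\le T-1$ we obtain
\[
\|v\|_{L^2(S)}=o(1),\qquad\|v\|_{L^{rp}(S)}\le0.998,\qquad\|\Delta v\|_{L^r(S)}\le2\,(0.998)^p .
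\]
The interior $W^{2,r}$ estimate gives $v=o(1)$ uniformly for $|t|\le T-1$. Then also $\Delta v=o(1)$ there, and so $\nabla v=o(1)$ for $|t|\le1$. This proves \eqref{bd}.

\smallskip
\emph{Step 3: the first variation in $g$.}
Put $\omega=e^{-\e t}|v|^{p+1}$ and $M=A_g(v)$. By \eqref{norm}, \eqref{adm} and \eqref{LL},
\begin{equation}\label{M}
M=\frac{8\pi e}{p-1}L_m^*\ge\frac k{p^2}.
\end{equation}
Keep the $v_i$ fixed and vary $g$. Since the $v_i$ are normalized, the first variation of $\sum_i\E_g(v_i)$ is a negative multiple of that of $A_g(v)=N(g)^{-1}\int\omega|g|^2$. The derivative of $A_g(v)$ as $a_j$ moves in the direction $\zeta\in\mathbb C$ is
\begin{equation}\label{der}
\frac2{N(g)}\re\Big[\bar\zeta\Big(\int_{\mathcal C}\omega\,g\,\overline w^{\,j}-\frac{Ma_j}{jk+1}\Big)\Big].
\end{equation}
The direction $\zeta=-a_j$ is always allowed in $\mathcal G$, so \eqref{der} is nonpositive for it. Using $|g|\le2$ and \eqref{M}, we find
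\begin{equation}\label{aj}
|a_j|\le\frac{jk+1}M\Big|\int_{\mathcal C}\omega\,g\,\overline w^{\,j}\Big|\le4jp^2\int_{\mathcal C}\omega\,e^{-jt}.
\end{equation}

By \eqref{bd}, the region $t\le T-1$ contributes at most
\[
2\pi\,2^{-p}\int_0^\infty t^4e^{-jt}dt\le C\,2^{-p}j^{-5}
\]
to the last integral. For the remaining region, note that $\int e^{-\e t}v_i^{p+1}\le4A_g(v_i)\le1$ for each $i$. By Proposition \ref{P1}(i), its contribution is at most
\[
e^{-j(T-1)}+\sum_{i\ge2}e^{-j(i-1)T}\le3e^{-j(T-1)} .
\]
Since $j^5e^{-j(T-1)}\le e^{-(T-1)}$ for $T\ge6$, \eqref{aj} gives \eqref{coef}.

In particular $|a_j|<1/(4j^4)$ for all $j\ge1$ when $p$ is large. Hence \eqref{der} vanishes for every $\zeta$, that is,
\begin{equation}\label{EL}
\int_{\mathcal C}\omega\,g\,\overline w^{\,j}=\frac{Ma_j}{jk+1}\qquad\text{for }j\ge1 .
\end{equation}
Multiply by $\bar a_j$, sum over $j\geq1$, and compare with $\int\omega|g|^2=MN(g)$. This shows that \eqref{EL} holds for $j=0$ too. Finally,
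\[
\int_{\mathcal C}e^{-\e t}g\,\overline w^{\,j}=\frac{\pi k\,a_j}{jk+1},
\]
so \eqref{mom} holds with $\lambda=M/(\pi k)$. \qed

\section{The proof of Proposition \ref{P3}}\label{s5}

Throughout this section $g=1$.

\subsection{The cost of one more ring}

\begin{lemma}\label{ring}
Let $p\ge52$. Then $L_1\le1/k$. For $j\ge2$ and $a,b\ge1/k$,
\begin{equation}\label{rec}
L_j\le e^{a+b}L_{j-1}+\frac{e^{a-1}}k\Big(\frac1a+\frac1b\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $T_a=(p-1)ka/4$ and $T_b=(p-1)kb/4$. Translate a minimal $(j-1)$-partition by $T_a+T_b$ in the variable $t$, and extend it by zero. Its energy is multiplied by $e^{a+b}$.

In the space left free, place the function $f(t)$ which rises linearly from $0$ to $1$ on $[0,T_a]$ and returns linearly to $0$ on $[T_a,T_a+T_b]$. Then
\[
D(f)=\frac{8\pi}{(p-1)k}\Big(\frac1a+\frac1b\Big)\le1,\qquad
A_1(f)\ge\frac{2\pi T_a}{p+2}\,e^{-\e T_a}\ge e^{-(p-1)a/2}.
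\]
So $\E_1(f)\le\frac{p-1}{8\pi e}D(f)\,e^a$, and \eqref{rec} follows. The bound on $L_1$ is obtained in the same way from $f=\min\{t/T_a,1\}$ with $a=1$.
\end{proof}

\emph{Admissibility in case} (A). For $2\le j\le m$ take $a=1/(2j-1)$ and $b=1/(2j-2)$. Since $e^x<\frac{2+x}{2-x}$ on $(0,2)$,
\[
e^a<\frac{4j-1}{4j-3},\qquad e^b<\frac{4j-3}{4j-5}.
\]
Then \eqref{rec} gives
\[
\frac{kL_j}{4j-1}\le\frac{kL_{j-1}}{4j-5}+\frac1e,\qquad\text{hence}\qquad\frac{kL_j}{4j-1}\le\frac13+\frac{j-1}e .
\]
Using $4e<11$, we deduce that
\[
k(L_j-L_{j-1})\le\frac{4kL_{j-1}}{4j-5}+\frac{4j-1}e\le\frac43+\frac{8j-9}e\le\frac8{3e}(3j-2).
\]
Now $k\ge3m-2$, $8/(3e)<0.982$ and $L_1\le1/4$, so the first condition in \eqref{adm} holds.

For the second, let $k'=\lceil k\rceil$, and for $v\in H$ put $V(z)=v(z^{k'})$. Then $\int_B|\nabla V|^2=k'D(v)$ and $k'\int_B|V|^{p+1}\ge A_1(v)$. Thus \eqref{RW} gives $\liminf_{p\to\infty}L_1\ge1/k'$. As $L_m\ge L_1$ and $k$ is fixed, the second condition holds for $p$ large.

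\smallskip
\emph{Admissibility in case} (B). Let $k\ge100$ and $p\ge64$. The index $m$ exists because $L_j\ge jL_1>0$, and $m\ge2$ because $L_1\le1/k$. For $2\le j\le m$ we have $L_{j-1}<k/8$. Taking $a=b=2/k$ in \eqref{rec} gives
\[
L_j-L_{j-1}\le\frac k8\big(e^{4/k}-1\big)+e^{2/k-1}<0.9 .
\]
Hence \eqref{adm} holds, and moreover
\begin{equation}\label{LB}
\frac k8\le L_m\le\frac k8+1 .
\end{equation}

\subsection{Radial partitions are not minimal}
Suppose that the parameters are admissible, that $p$ is large, and that a minimal $m$-partition is radial. Proposition \ref{P1} gives a bounded solution $v\in H$ of
\[
-v''=e^{-\e t}|v|^{p-1}v,\qquad v(0)=0,
\]
with $m$ nodal intervals. Let $(0,\tau)$ be the first one.

For $\psi\in C_c^\infty(0,\tau)$ and small $s$, we may replace $v_1$ by $v_1+s\psi(t)\cos\vartheta$ in the partition. The first variations of $D$ and $A_1$ vanish, because $\cos\vartheta$ has zero mean. The second variation of $\E_1$ must be nonnegative, which gives
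\begin{equation}\label{stab}
\int_0^\tau\big(\psi'^2+\psi^2-W\psi^2\big)\,dt\ge0,\qquad W=p\,e^{-\e t}|v|^{p-1}.
\end{equation}

If the last assertion of Proposition \ref{P3} fails, we have such solutions along a sequence with $p\to\infty$. Along it $k,m$ are fixed in case (A), and $k\to\infty$ in case (B). We shall find points $t_p$, with $t_p\to\infty$ and $\tau-t_p\to\infty$, such that
\begin{equation}\label{lim}
W(t_p+s)\to2\beta^2\sech^2(\beta s)\quad\text{locally uniformly, for some }\beta>1 .
\end{equation}
This contradicts \eqref{stab}. Indeed $\psi=\sech(\beta s)$ satisfies
\[
\int_\R\big(\psi'^2+\psi^2-2\beta^2\sech^2(\beta s)\,\psi^2\big)=(1-\beta^2)\int_\R\psi^2<0,
\]
and the integral stays negative for a suitable compactly supported truncation of $\psi$.

\smallskip
\emph{Case} (A). The function $k^{2/(p-1)}v(-k\log r)$ is a bounded radial solution of the Lane--Emden problem in $B$ with $m$ nodal zones. By uniqueness of such solutions it equals $\pm U_{m,p}$. Hence
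\[
W(t)=k^{-2}pr^2|U_{m,p}(r)|^{p-1},\qquad r=e^{-t/k}.
\]
Lemma \ref{profile} gives \eqref{lim} with $t_p=-k\log(\delta_p\gamma^{1/\theta})$ and $\beta=\theta_{m-1}/(2k)>1$.

\smallskip
\emph{Case} (B). Here $m\to\infty$, so Lemma \ref{profile} is not available, but $\e\to0$. Consider
\[
h(t)=\frac{v'^2}2+\frac{e^{-\e t}|v|^{p+1}}{p+1}.
\]
Since $v'\in L^2$ and $v''\in L^1$, we have $h(\infty)=0$. By the equation,
\[
h(t)=\frac\e{p+1}\int_t^\infty e^{-\e s}|v|^{p+1}ds .
\]
By \eqref{norm} and \eqref{LB}, $\e\int_0^\infty e^{-\e s}|v|^{p+1}ds=(e+o(1))/p$. By \eqref{small}, the interval $(0,\tau)$ contributes only $O(\e/p)$ to this quantity. Therefore
\begin{equation}\label{h}
h=\frac{e+o(1)}{p^2}\qquad\text{uniformly on }[0,\tau].
\end{equation}
On the other hand $\int_0^\tau h\le C/p$, again by \eqref{small}. So $\tau\le Cp$, and $\e\tau=o(p)$.

Let $t_p$ be the maximum point of $v$ in $(0,\tau)$, and let $\mu_p=v(t_p)$. At this point \eqref{h} reads
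\[
p\,e^{-\e t_p}\mu_p^{p+1}=e+o(1).
\]
Taking logarithms we see that $\mu_p\to1$. Hence $\Lambda_p:=p\,e^{-\e t_p}\mu_p^{p-1}\to e$.

Extend $v$ to $\R$ as a solution of its equation, and put $y_p(s)=p\,(v(t_p+s)/\mu_p-1)$. Then
\[
-y_p''=\Lambda_pe^{-\e s}\Big|1+\frac{y_p}p\Big|^{p-1}\Big(1+\frac{y_p}p\Big),\qquad y_p(0)=y_p'(0)=0 .
\]
By continuous dependence, $y_p$ converges locally uniformly on $\R$ to the solution $y$ of $-y''=e\cdot e^y$ with $y(0)=y'(0)=0$. This solution is given by $e^y=\sech^2(\beta s)$, with $\beta^2=e/2>1$. In particular $v(t_p+\cdot)$ is eventually positive on each compact interval, so $t_p\to\infty$ and $\tau-t_p\to\infty$. Thus \eqref{lim} holds, and Proposition \ref{P3} is proved. \qed

\section{The proof of Theorems \ref{main} and \ref{convex}}\label{s6}

Let $k$ be an integer, and let $(k,m,p)$ be as in Proposition \ref{P3}, with $p$ large enough for Propositions \ref{P1} and \ref{P2}. Take an optimal pair and the corresponding solution $v$ of \eqref{eq}.

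\subsection{The domain and the solution}
Define
\[
\Phi(z)=\int_0^zg(\zeta^k)\,d\zeta,\qquad\Omega=\Phi(B).
\]
We have $\Phi\in C^3(\overline B)$, and $\re\Phi'>0$ on the convex set $\overline B$. So $\Phi$ is injective on $\overline B$, and $\Omega$ is a simply connected domain of class $C^3$. It is invariant under the rotation of angle $2\pi/k$, because $\Phi$ commutes with this rotation.

Regard $v$ as a function of $w$, and put $V(z)=v(z^k)$. This function is bounded and solves
\begin{equation}\label{V}
-\Delta V=\frac{k^2}{N(g)}|\Phi'|^2|V|^{p-1}V
\end{equation}
in $B\setminus\{0\}$, hence in $B$. Thus $V\in C^2(\overline B)$, and
\[
u=\Big(\frac{k^2}{N(g)}\Big)^{\frac1{p-1}}V\circ\Phi^{-1}\in C^2(\overline\Omega)
\]
solves $-\Delta u=|u|^{p-1}u$ in $\Omega$, with $u=0$ on $\partial\Omega$. It is positive near $\partial\Omega$. Each nodal domain of $v$ contains a circle around the origin, so its preimage under $z\mapsto z^k$ is connected. Therefore $u$ has exactly $m$ nodal domains.

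\subsection{The Neumann condition}
By \eqref{mom}, $\int_B(|V|^{p+1}-\lambda)\Phi'\,\bar z^{\,\ell}=0$ when $\ell\ge0$ is a multiple of $k$. For the other $\ell\ge0$ the integral vanishes by symmetry. By density, $\bar z^{\,\ell}$ may be replaced by the conjugate of any holomorphic function continuous on $\overline B$. Changing variables, we find $\lambda'>0$ such that
\begin{equation}\label{orth}
\int_\Omega\big(|u|^{p+1}-\lambda'\big)F=0\qquad\text{for every holomorphic }F\in C(\overline\Omega).
\end{equation}

Let $X\in C^1(\overline\Omega)$ be holomorphic, and view it as a vector field. Then $\operatorname{div}X=2\re X'$, and the symmetric part of $DX$ is $\frac12(\operatorname{div}X)\,\mathrm{Id}$. Multiplying the equation by $X\cdot\nabla u$ gives the Pohozaev identity
\[
\int_{\partial\Omega}|\nabla u|^2\,X\cdot\nu=\frac2{p+1}\int_\Omega|u|^{p+1}\operatorname{div}X .
\]
Put $c=\sqrt{2\lambda'/(p+1)}$. By \eqref{orth} with $F=X'$ and the divergence theorem,
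\[
\int_{\partial\Omega}\big(|\nabla u|^2-c^2\big)\,X\cdot\nu=0 .
\]
Choose $X(\Phi(z))=z\Phi'(z)P(z)$, where $P$ is a polynomial. For $|z|=1$ we have $\nu(\Phi(z))=z\Phi'/|\Phi'|$, so $X\cdot\nu=|\Phi'|\re P$. Real parts of polynomials are dense in $C(\partial B)$. We conclude that $|\nabla u|=c$ on $\partial\Omega$, so $u$ solves \eqref{S}.

\subsection{The domain is not a disk}
Suppose that $\Omega$ is a disk. By symmetry it is centered at $0=\Phi(0)$. Then $\Phi$ is linear, so $g=1$ and $\Omega=B$.

By \eqref{V}, the angular derivative of $V$ is a $C^1(\overline B)$ weak solution of a linear Schr\"odinger equation with bounded potential. Its Cauchy data on $\partial B$ vanish, because those of $V$ are constant. Its extension by zero is again a weak solution, so it vanishes identically by unique continuation.

Hence $v$ is radial. So are the $v_i$, which are the restrictions of $|v|$ to its nodal domains. They form a radial partition which is minimal for $g=1$, contradicting Proposition \ref{P3}.

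\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{convex}]
Since $\theta_{m-1}/2>4m-3$, the finitely many integers $k$ in \eqref{window} fall under case (A). The construction above applies for $p\ge\bar p(m)$. As $k$ is fixed, \eqref{coef} shows that $\Phi\to\mathrm{id}$ in $C^3(\overline B)$ as $p\to\infty$. In particular $\partial\Omega$ has positive curvature for $p$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Case (B) provides the domain for all integers $k\ge k_1$, with a threshold on $p$ that does not depend on $k$. The intervals \eqref{window}, for $m\ge2$, cover all integers $k\ge4$ except $6$. So Theorem \ref{convex} takes care of the finitely many remaining values of $k$.

A bounded simply connected domain of class $C^3$ other than a disk has a finite group of rotational symmetries. The order of this group is invariant under similarities, and for our domains it is at least $k$. Hence, for each $p\ge p_0$, they fall into infinitely many similarity classes.
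\end{proof}

\section{Further results}\label{s7}

\subsection{Nonradial solutions of the H\'enon problem}
Keeping $g=1$, we obtain solutions in the disk. For $\alpha=0$ and $m=2$ the next result gives the symmetry orders $4$ and $5$ found in \cite{GI}.

\begin{theorem}
Let $\alpha\ge0$ and $m\ge2$, and let $\ell$ be an integer such that
\[
\frac{2+\alpha}2(3m-2)\le\ell<\frac{2+\alpha}4\,\theta_{m-1}.
\]
For $p$ large, depending on $\alpha$ and $m$, the problem
\[
-\Delta u=|x|^\alpha|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B
\]
has a solution with exactly $m$ nodal domains. Its nodal set does not reach $\partial B$, and its group of rotational symmetries has order exactly $\ell$.
\end{theorem}

\begin{proof}
The number $k=2\ell/(2+\alpha)$ falls under case (A). Take an $m$-partition which is minimal for $g=1$. By Propositions \ref{P1} and \ref{P3} it gives a nonradial solution $v$ of \eqref{eq}. Then $u(z)=\ell^{2/(p-1)}v(z^\ell)$ solves the H\'enon problem, has $m$ nodal domains, and is positive near $\partial B$.

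The rotation group of $u$ has order $j\ell$ for some integer $j\ge1$. Each $v_i$ is then $2\pi/j$-periodic in $\vartheta$. If $j\ge2$, the functions $v_i(t,\vartheta/j)$ form a partition with the same values of $A_1$. Their Dirichlet integrals are not larger, and at least one is strictly smaller. This contradicts minimality, so $j=1$.
\end{proof}

\subsection{Analyticity for integer exponents}
Near $\partial\Omega$ our solutions are positive and satisfy $-\Delta u=u^p$. If $p$ is an integer this equation is analytic. The free boundary regularity theorem of Kinderlehrer and Nirenberg \cite{KN} then shows that the domains in Theorems \ref{main} and \ref{convex} have real analytic boundary.

\subsection{Small exponents}
The construction works because closing one more ring is cheaper than breaking it, for orders of symmetry at which the radial solution is already unstable. We have established this balance only for large $p$. Whether \eqref{S} has non-circular Serrin domains for every $p>1$ is left open.

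\end{document}
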